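\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathpazo,microtype}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\hol}{\operatorname{Hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}

\title{Cocycle Stability of Jointly Integrable Perturbations of Toral
Automorphisms by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof, without KAM theory or Fourier series, of
  Correa's theorem on the cocycle stability of jointly integrable
  perturbations of toral automorphisms. The perturbation only has to be
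  $C^1$-small, and the solution loses at most one derivative.
\end{abstract}

\section{Introduction}

Let $f$ be a diffeomorphism of $\T^d$. We want to decide which functions
$\varphi:\T^d\to\R$ can be written as
\begin{equation}\label{eq:coh}
  \varphi(x)=u(fx)-u(x)+\mathrm{const.}\tag{$\star$}
\end{equation}
with $u$ reasonably smooth.

Periodic orbits give the answer for transitive Anosov maps, by Liv\v{s}ic
\cite{Liv}, and for ergodic toral automorphisms, by Veech \cite{Vee}. For
partially hyperbolic maps Katok and Kononenko \cite{KK} introduced other
obstructions, the \emph{periodic cycle functionals}
(\S~\ref{sec:hol}). There are no further obstructions if $f$ is locally
accessible \cite{KK}, or just accessible \cite{Wil}.

Correa \cite[Theorem 1]{Cor} proved the same for jointly integrable
perturbations of linear maps, which are far from accessible. That proof
shows that a $\Z^d$-action on a center leaf, the central translations of
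F.~Rodriguez Hertz \cite{RH}, is close to a Diophantine action by
translations. It linearizes the action with a higher dimensional version of
Moser's KAM scheme \cite{Mos}, solves an equation over the linear action by
Fourier series, and extends the result to the torus. Li and Shi \cite{LS}
later treated dimension three, also by passing to a linear model. KAM
linearization remains the tool for the jointly integrable case in the recent
work \cite{AU} on stable ergodicity.

We show that no linearization is needed. The terms in the following statement
are defined in \S~\ref{sec:prelim}.

\begin{Thm}\label{main}
  Given integers $r\ge1$ and $c\ge0$, put $R=5(r+1)(c+1)(2r+c+2)$. Let
  $F\in SL(d,\Z)$ be partially hyperbolic with $c$-dimensional center,
  Katznelson irreducible and strongly $R$-bunched. Let $f$ be a jointly
  integrable $C^{r+1}$ diffeomorphism of $\T^d$ which is $C^1$-close enough
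  to $F$.

  Then \eqref{eq:coh} has a $C^r$ solution $u$ for every $C^{r+1}$ function
  $\varphi$ with trivial periodic cycle functionals.
\end{Thm}

This contains \cite[Theorem 1]{Cor}, which reaches the same conclusion for
some $R=R(r,c)$ when $f$ is $C^R$-close to $F$ and $\varphi$ is $C^R$. The
explicit values of $R$ are compared in \S~\ref{sec:reg}. Cocycle stability
follows at once: the $C^{r+1}$ functions of the form $u\circ f-u$ with
$u\in C^r$ are the common kernel of the periodic cycle functionals and of one
invariant probability measure, so they form a closed subspace.

If the central eigenvalues have modulus one, then $F$ is strongly $R$-bunched
for all $R$, and Katznelson irreducibility is ergodicity by Kronecker's
theorem. Hence:

\begin{Cor}\label{ergodic}
  Let $F\in SL(d,\Z)$ be ergodic, and take as its center the sum of the
  generalized eigenspaces with eigenvalues of modulus one. Then the
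  conclusion of Theorem~\ref{main} holds for every $r\ge1$.
\end{Cor}

The solution is given by a formula. The holonomy functional $\hol_x^y\varphi$
prescribes $u(y)-u(x)$ for $y$ in the $su$-leaf of $x$. We let $\eta_N(x)$ be
its average over the points $y$ of a disc of radius $N$ in that leaf, and
prove that
\[
  u(x)=\lim_{j\to\infty}\bigl(\eta_{2^j}(0)-\eta_{2^j}(x)\bigr)
\]
works. Bunching makes holonomies grow slowly, so $g=\eta_{2N}-\eta_N$ is
almost constant on large pieces of $su$-leaves. The main point
(\S~\ref{sec:volume}) is that $g$ is then almost constant on the torus.
Otherwise $g$, together with the average central coordinate of the same
discs, would map a $c$-dimensional disc very densely into a
$(c+1)$-dimensional cylinder, and its Lipschitz constant is too small for
that.

Several ingredients are borrowed. Treating $\hol$ as a cocycle over an
abelian action, and deducing \eqref{eq:coh} from its triviality, is the plan
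of \cite{Cor}, where its logarithmic growth is also observed. Slow growth of
the displacement and of the Lipschitz constant of long holonomies comes from
\cite{RH} (see also \cite[\S~3.1]{AU}), and so does the use of the iterates
of one integer vector to span a lattice. The smoothness of holonomies under
bunching is well known \cite{PSW}; we reprove what we need, with bounds, from
the usual approximations. The skew product and the double use of Journ\'e's
lemma follow \cite{Wil}, and averaging a cocycle to get approximate solutions
is classical (see for instance \cite{Her}). What seems to be new is the
volume count that makes the averages converge.

\section{Preliminaries}\label{sec:prelim}

Throughout we use the numbers
\[
  k=r+1,\qquad \sigma=r+\tfrac12,\qquad
  \varepsilon=\frac{1}{(c+1)(c+2k)},
\]
so that $R\varepsilon=5k$ and $\varepsilon\le 1/(2k)$. The letter $K$ denotes
positive constants that depend only on $r$, $F$, $f$ and $\varphi$, and may
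change from one occurrence to the next.

\subsection{Partial Hyperbolicity}\label{sec:ph}

A partially hyperbolic $F\in SL(d,\Z)$ comes with an invariant splitting
$\R^d=S\oplus C\oplus U$. The eigenvalues on $S$ are smaller in modulus than
$1$ and than those on $C$, and the eigenvalues on $U$ are larger than both.
We put $E=S\oplus U$ and $c=\dim C$, and write $x=x^E+x^C$ for $x\in\R^d$.

\begin{Def}[\cite{Cor}]
  $F$ is \emph{Katznelson irreducible} if $C\cap\Z^d=\{0\}$.
\end{Def}

Of the inequalities that define \emph{strong $R$-bunching} \cite{Wil,Cor} we
use only one, which the reader may take as the definition: for some Euclidean
norm,
\[
  \max\bigl\{\|F|_S\|,\|F^{-1}|_U\|\bigr\}
  <\max\bigl\{\|F|_C\|,\|F^{-1}|_C\|\bigr\}^{-R}.
\]
We may take $S$, $C$, $U$ to be orthogonal, and we fix $\mu>1$ such that
\begin{equation}\label{eq:rates}
  \|F^{\pm1}|_C\|<\mu,\qquad
  \|F|_S\|,\ \|F^{-1}|_U\|<\lambda:=\mu^{-R}.
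\end{equation}
Since $R\ge k$, the theory of normal hyperbolicity gives the following.

\begin{thm}[Hirsch, Pugh and Shub {\cite[\S\S~6--7]{HPS}}]\label{hps}
  A $C^k$ diffeomorphism $f$ that is $C^1$-close to $F$ has invariant
  foliations $\W^s$, $\W^c$, $\W^u$, $\W^{cs}$, $\W^{cu}$ with uniformly
  $C^k$ leaves. Their tangent bundles $E^s$, $E^c$, $E^u$, $E^s\oplus E^c$,
  $E^c\oplus E^u$ are uniformly close to those of $F$. The leaves of
  $\W^{cs}$ are subfoliated by $\W^c$ and $\W^s$, and those of $\W^{cu}$ by
  $\W^c$ and $\W^u$. A homeomorphism $H$ of $\T^d$, close to the identity,
  sends $\W^c$ to the linear foliation parallel to $C$.
\end{thm}

\begin{Def}
  $f$ is \emph{jointly integrable} if $E^s\oplus E^u$ is tangent to an
  invariant foliation $\W^{su}$.
\end{Def}

As $E^s$ and $E^u$ are uniquely integrable, the $su$-leaves are then
subfoliated by $\W^s$ and $\W^u$.

From now on $f$ and $\varphi$ are as in Theorem~\ref{main} and everything is
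lifted to $\R^d$. Thus $\varphi$, $H-\id$ and $f^{\pm1}-F^{\pm1}$ are
$\Z^d$-periodic, and $f^{\pm1}-F^{\pm1}$ are $C^1$-small. Each leaf of the
six foliations is complete and almost parallel to the corresponding linear
subspace, so it is a graph of small slope over that whole subspace. The
contraction principle gives three consequences.
\begin{itemize}[nosep]
  \item An $su$-leaf and a center leaf meet in exactly one point.
  \item A stable and an unstable leaf in the same $su$-leaf meet in exactly
    one point.
  \item A $cs$-leaf and a $cu$-leaf meet in a graph over $C$, hence in
    exactly one center leaf.
\end{itemize}
The intersection points vary continuously with the leaves. Also, by
\eqref{eq:rates}, $|fy-fx|\le\lambda|y-x|$ if $y\in\W^s(x)$, and the same
holds for $f^{-1}$ if $y\in\W^u(x)$.

\subsection{Holonomy Functionals}\label{sec:hol}

For $y\in\W^s(x)$ and for $y\in\W^u(x)$, respectively, put
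\[
  \hol_x^y\varphi=\sum_{j\ge0}\bigl(\varphi(f^jx)-\varphi(f^jy)\bigr),
  \qquad
  \hol_x^y\varphi=\sum_{j\ge1}\bigl(\varphi(f^{-j}y)-\varphi(f^{-j}x)\bigr).
\]
Both series converge geometrically and are bounded by $K|y-x|$. The function
$\varphi$ has \emph{trivial periodic cycle functionals} if these numbers add
up to zero along every closed chain of stable and unstable legs.

For $y\in\W^{su}(x)$ let $z=\W^s(x)\cap\W^u(y)$ and define
$\hol_x^y\varphi=\hol_x^z\varphi+\hol_z^y\varphi$. This is continuous in
$(x,y)$. For $x,y,y'$ in one $su$-leaf we have
\begin{align}
  \hol_x^{y'}\varphi&=\hol_x^y\varphi+\hol_y^{y'}\varphi,\label{eq:add}\\
  \hol_{fx}^{fy}\varphi&=\hol_x^y\varphi+\varphi(y)-\varphi(x).\label{eq:shift}
\end{align}
The first identity is the hypothesis on $\varphi$, and the second follows by
shifting the index in the series.

\subsection{Translations Along $su$-Leaves}

Put $\xi(x)=(Hx)^E$. The level sets of $\xi:\R^d\to E$ are the center leaves,
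and $\xi(x)-x^E$ is periodic, hence bounded. For $w\in E$ let $T_wx$ be the
point of $\W^{su}(x)$ with
\[
  \xi(T_wx)=\xi(x)+w.
\]
This is a continuous action of the vector space $E$. It commutes with integer
translations, and its orbits are the $su$-leaves. We record the central
displacement and the holonomy functional together:
\[
  B(w,x)=\bigl((T_wx-x)^C,\ \hol_x^{T_wx}\varphi\bigr)\in C\times\R.
\]
The map $B$ is continuous and periodic in $x$. By \eqref{eq:add} it is a
cocycle:
\begin{equation}\label{eq:cocycle}
  B(v+w,x)=B(w,x)+B(v,T_wx).
\end{equation}

\subsection{Regularity Along Leaves}

We identify each center leaf with $C$ through the coordinate $x^C$. For a map
$g$ defined on a vector space, $\|g\|_{C^\tau}$ is its usual H\"older norm.
For $g$ defined on $\R^d$ we write
\[
  \|g\|_\tau=\sup\bigl\{\|g|_W\|_{C^\tau}: W\text{ a center leaf}\bigr\}.
\]
We need three facts from analysis.

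\emph{Interpolation} \cite[Appendix A]{Hor}. For $0\le\tau<\tau'$,
\begin{equation}\label{eq:interp}
  \|g\|_{C^\tau}\le K\,\|g\|_{C^0}^{1-\tau/\tau'}\,\|g\|_{C^{\tau'}}^{\tau/\tau'}.
\end{equation}

\emph{Chain rule.} Let $\nu\in\{\lambda,\mu\}$. If the maps $g_1,g_2,\dots$
satisfy $\|Dg_j\|\le\nu$ and have uniformly bounded derivatives of orders
$2,\dots,k$, then
\begin{equation}\label{eq:chain}
  \|D^i(g_m\circ\dots\circ g_1)\|\le K\max\{\nu,\nu^i\}^m
  \qquad(1\le i\le k).
\end{equation}
This follows by induction on $i$: for $i\ge2$, Fa\`a di Bruno's formula shows
that the left side $a_m$ satisfies
$a_{m+1}\le\nu a_m+K\max\{\nu^2,\nu^i\}^m$.

\emph{Journ\'e's lemma} \cite{Jou}. Let $\tau>1$ be non-integer, and take two
transverse continuous foliations of complementary dimensions with uniformly
$C^\tau$ leaves. A function that is uniformly $C^\tau$ along the leaves of
both is $C^\tau$. Its local $C^\tau$ bounds depend only on the bounds in the
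hypotheses and on the angle between the foliations.

\section{Almost Invariant Functions are Almost Constant}

\subsection{Using Minkowski to Show that Linear Leaves are Dense}

The next lemma is our only use of irreducibility. It plays the role that
Katznelson's lemma \cite{Kat} has in \cite{Cor}.

\begin{lem}\label{dense}
  For $0<\rho\le1$ let $Q=\{x:|x^E|\le\rho^{-c},\ |x^C|\le\rho\}$. Then
  $\R^d=\Z^d+KQ$, with $K$ independent of $\rho$.
\end{lem}

\begin{proof}
  No non-constant rational factor $p$ of the characteristic polynomial of $F$
  has all its roots in the spectrum of $F|_C$, since $\ker p(F)$ would be a
  non-zero rational subspace of $C$. We use only this property, the
  inequality $\dim C\le c$, and the disjointness of the spectra of $F|_E$ and
  $F|_C$. With $c$ fixed, we argue by induction on $d$.

  Suppose that $0$ and $\R^d$ are the only rational invariant subspaces. As
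  $E\ne0$, the volume of $Q$ is bounded below independently of $\rho$. By
  Minkowski's convex body theorem, $KQ$ contains an integer vector $n\ne0$.
  The integer vectors $n,Fn,\dots,F^{d-1}n$ lie in $KQ$ for a larger $K$,
  because $F$ preserves $E$ and $C$. Their span is rational and invariant, so
  they form a basis. Rounding coordinates in this basis proves the claim.

  Otherwise let $V$ be another rational invariant subspace. Then
  $V=(V\cap E)\oplus(V\cap C)$, and our three assumptions pass to $V$ and to
  $\R^d/V$ with their induced lattices. By the claim for $\R^d/V$ we have
  $\R^d=V+\Z^d+KQ$, and by the claim for $V$ we have $V\subset\Z^d+KQ$.
\end{proof}

\subsection{Using Bunching to Show that the Cocycle Grows Slowly}

\begin{lem}\label{slow}
  $\|B(w,\cdot)\|_\sigma\le K(1+|w|)^\varepsilon$ for all $w\in E$.
\end{lem}

\begin{proof}
  After multiplying $\varphi$ by a constant we may assume that it is
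  $C^1$-small. Let $\hat f(x,t)=(fx,t+\varphi(x))$. For a center leaf $W$ and
  $j\in\Z$, let $G_{j,W}$ be the map $\hat f^j:W\times\R\to f^jW\times\R$
  written in the coordinates $(x^C,t)$. It is a diffeomorphism of
  $C\times\R$. The one-step maps $G_{\pm1,W}$ are uniformly $C^1$-close to
  $F^{\pm1}|_C\times\id$. So they are $\mu$-Lipschitz, and any two with the
  same sign differ by at most $K$. Their derivatives of orders $2,\dots,k$
  are uniformly bounded. Both $G_{j,W}$ and its inverse are compositions of
  $|j|$ one-step maps.

  Fix $w$ and a center leaf $W_1$, and put $L=1+|w|$. For $x\in W_1$ let
  $y=T_wx$ and $z=\W^s(x)\cap\W^u(y)$. As $x$ varies, $y$ stays in one center
  leaf $W_3$. The point $z$ stays in the center leaf $W_2$ where the
  $cs$-leaf of $W_1$ meets the $cu$-leaf of $W_3$. Since
  $|(y-x)^E-w|\le K$ and all leaves have small slope,
  $|z-x|+|y-z|\le KL$. Define
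  \[
    A(x^C,t)=(z^C,t+\hol_x^z\varphi),\qquad
    A'(z^C,t)=(y^C,t+\hol_z^y\varphi),
  \]
  so that $A'\circ A(x^C,t)=(x^C,t)+B(w,x)$. For $j\ge0$ we approximate $A$,
  $A'$ and $A'\circ A$ by
  \[
    A_j=G_{j,W_2}^{-1}\circ G_{j,W_1},\qquad
    A'_j=G_{-j,W_3}^{-1}\circ G_{-j,W_2},\qquad
    P_j=A'_j\circ A_j .
  \]
  We claim that
  \begin{equation}\label{eq:approx}
    \|A-A_j\|_{C^0}\le K\mu^j\lambda^jL,\qquad
    \|A_{j+1}-A_j\|_{C^0}\le K\mu^j .
  \end{equation}
  Indeed, by \eqref{eq:shift},
  \[
    (G_{j,W_2}\circ A-G_{j,W_1})(x^C,t)
    =\bigl((f^jz-f^jx)^C,\ \hol_{f^jx}^{f^jz}\varphi\bigr).
  \]
  This has norm at most $K\lambda^jL$, and $G_{j,W_2}^{-1}$ is
  $\mu^j$-Lipschitz, which gives the first bound. For the second, note that
  $A_{j+1}$ and $A_j$ both have the form
  $G_{j+1,W_2}^{-1}\circ G_{1,W}\circ G_{j,W_1}$, with $W=f^jW_1$ and
  $W=f^jW_2$ respectively, and the middle factors differ by at most $K$.

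  The same argument in negative time gives \eqref{eq:approx} for $A'$ and
  $A'_j$. As $A'_j$ is $\mu^{2j}$-Lipschitz, it follows that
  \[
    \|A'\circ A-P_j\|_{C^0}\le K\mu^{3j}\lambda^jL,\qquad
    \|P_{j+1}-P_j\|_{C^0}\le K\mu^{3j}.
  \]
  Since $P_0=\id$ and $\mu^3\lambda<1$, on $W_1$ we get
  $B(w,\cdot)=\sum_{j\ge0}\Delta_j$, where $\Delta_j=P_{j+1}-P_j$. Moreover
  \[
    \|\Delta_j\|_{C^0}\le K\mu^{3j}\min\{1,\lambda^jL\},\qquad
    \|\Delta_j\|_{C^k}\le K\mu^{4kj},
  \]
  the latter by \eqref{eq:chain}, because $P_j$ is a composition of $4j$
  one-step maps. Now apply \eqref{eq:interp}. As
  $1-\sigma/k=1/(2k)\ge\varepsilon$ and $\lambda^\varepsilon=\mu^{-5k}$,
  \[
    \|\Delta_j\|_{C^\sigma}\le K\mu^{4kj}\min\{1,\lambda^jL\}^{1/(2k)}
    \le K\mu^{4kj}(\lambda^jL)^\varepsilon=K\mu^{-kj}L^\varepsilon .
  \]
  Summing over $j$ finishes the proof.
\end{proof}

\subsection{Using Averages to Almost Trivialize the Cocycle}

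For $N\ge1$ let $D_N=\{v\in E:|v|\le N\}$ and
\[
  B_N(x)=\bigl(\beta_N(x),\eta_N(x)\bigr)
  =\frac1{\operatorname{vol}D_N}\int_{D_N}B(v,x)\,dv\ \in C\times\R .
\]
This is a continuous periodic function of $x$.

\begin{lem}\label{average}
  We have $\|B_N\|_\sigma\le KN^\varepsilon$ and, for all $w$ and $x$,
  \[
    |B(w,x)+B_N(T_wx)-B_N(x)|\le K|w|N^{\varepsilon-1}.
  \]
\end{lem}

\begin{proof}
  The first bound is the average of Lemma~\ref{slow}. By \eqref{eq:cocycle},
  the vector in the second one equals
  \[
    \frac1{\operatorname{vol}D_N}
    \Bigl(\int_{D_N+w}B(v,x)\,dv-\int_{D_N}B(v,x)\,dv\Bigr).
  \]
  The symmetric difference of the two balls has volume at most
  $K\min\{1,|w|/N\}\operatorname{vol}D_N$, and on it
  $|B(v,x)|\le K(N+|w|)^\varepsilon$.
\end{proof}

\subsection{Using Volume to Bound the Oscillation}\label{sec:volume}

\begin{lem}\label{key}
  Let $N\ge1$ and let $g:\T^d\to\R$ be continuous, with
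  \[
    \|g\|_1\le N^\varepsilon
    \qquad\text{and}\qquad
    |g(T_wx)-g(x)|\le|w|N^{\varepsilon-1}\quad\text{for all }w,x.
  \]
  Then $\max g-\min g\le KN^{-2\sigma\varepsilon}$, with $K$ independent of
  $N$ and $g$.
\end{lem}

\begin{proof}
  Let $h(x)=x^C+\beta_N(x)$ and $\Phi=(h,g):\R^d\to C\times\R$. By
  Lemma~\ref{average} and the hypotheses, $\Phi$ is
  $KN^\varepsilon$-Lipschitz on each center leaf, and
  \begin{equation}\label{eq:Phi}
    |\Phi(T_wx)-\Phi(x)|\le K|w|N^{\varepsilon-1},\qquad
    |h(x)-x^C|\le KN^\varepsilon .
  \end{equation}
  Put $\rho=N^{-(c+2\sigma)\varepsilon}$. Since
  $(c+1)(c+2\sigma)\varepsilon=1-(c+1)\varepsilon\le1-\varepsilon$, we have
  \begin{equation}\label{eq:rho}
    \rho^{-c}N^{\varepsilon-1}\le\rho .
  \end{equation}
  Consider a $(c+1)$-dimensional cylinder and a disc in one center leaf:
  \begin{align*}
    Z&=\{a\in C:|a|\le N^\varepsilon\}\times[\min g,\max g],\\
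    Y&=\{y\in\R^d:\xi(y)=0,\ |y^C|\le KN^\varepsilon\}.
  \end{align*}
  We claim that, for $K$ large, every $(a,t)\in Z$ is within $K\rho$ of
  $\Phi(Y)$.

  The torus is connected, so $g(x)=t$ for some $x$. Replacing $x$ by $x+n$,
  with $n\in\Z^d$, preserves $g(x)$ and adds $n^E+n^C=n$ to the vector
  $\xi(x)+h(x)-a$. By Lemma~\ref{dense} we can therefore assume that
  \[
    |\xi(x)|\le K\rho^{-c},\qquad |h(x)-a|\le K\rho .
  \]
  Let $y=T_{-\xi(x)}x$, so that $\xi(y)=0$. By \eqref{eq:Phi} and
  \eqref{eq:rho}, $|\Phi(y)-(a,t)|\le K\rho$. In particular
  $|h(y)|\le KN^\varepsilon$, so $|y^C|\le KN^\varepsilon$ by
  \eqref{eq:Phi}. This proves the claim.

  Now cover $Y$ by at most $K(N^{2\varepsilon}/\rho)^c$ sets of diameter
  $\rho N^{-\varepsilon}$. Their images under $\Phi$ have diameter at most
  $K\rho$, so by the claim the same number of balls of radius $K\rho$ covers
  $Z$. Comparing volumes in $C\times\R$,
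  \[
    N^{c\varepsilon}(\max g-\min g)\le K(N^{2\varepsilon}/\rho)^c\rho^{c+1}.
  \]
  That is, $\max g-\min g\le KN^{c\varepsilon}\rho=KN^{-2\sigma\varepsilon}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Convergence of the Averages}

Let $u_N=\eta_N(0)-\eta_N$, a continuous function on $\T^d$. By
Lemma~\ref{average}, $\|u_N\|_\sigma\le KN^\varepsilon$ and
\begin{equation}\label{eq:almost}
  \bigl|u_N(T_wx)-u_N(x)-\hol_x^{T_wx}\varphi\bigr|\le K|w|N^{\varepsilon-1}.
\end{equation}
Hence $(u_{2N}-u_N)/K$ satisfies the hypotheses of Lemma~\ref{key}. It
vanishes at $0$, so $\|u_{2N}-u_N\|_0\le KN^{-2\sigma\varepsilon}$. For
$\tau<\sigma$, interpolation gives
\[
  \|u_{2N}-u_N\|_\tau\le KN^{\varepsilon(\tau/\sigma-2(\sigma-\tau))}.
\]
At $\tau=r$ the exponent is $\varepsilon(r/\sigma-1)<0$. Fix
$\tau\in(r,\sigma)$ for which it is still negative. These bounds are summable
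over $N=1,2,4,\dots$, so $u_{2^j}$ converges uniformly to a continuous
function $u:\T^d\to\R$ with $\|u\|_\tau<\infty$. In the limit
\eqref{eq:almost} becomes
\begin{equation}\label{eq:exact}
  u(y)-u(x)=\hol_x^y\varphi\qquad\text{for all }y\in\W^{su}(x).
\end{equation}

\subsection{The Limit Solves the Equation}

Let $\psi=\varphi-u\circ f+u$. For $y\in\W^{su}(x)$, equations
\eqref{eq:exact} and \eqref{eq:shift} give
\[
  \psi(y)-\psi(x)
  =\varphi(y)-\varphi(x)-\hol_{fx}^{fy}\varphi+\hol_x^y\varphi=0 .
\]
Also $\|\psi\|_1<\infty$. So Lemma~\ref{key} applies to $\psi$ for every
large $N$, and $\psi$ is constant. This is \eqref{eq:coh}.

\subsection{Regularity of the Solution}

We already know that $u$ is uniformly $C^\tau$ along $\W^c$. On a stable leaf
$\W^s(x)$, equation \eqref{eq:exact} reads
\[
  u(y)=u(x)+\sum_{j\ge0}\bigl(\varphi(f^jx)-\varphi(f^jy)\bigr).
\]
Parametrize the stable leaves as graphs over $S$ and apply \eqref{eq:chain}
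with $\nu=\lambda$. The derivatives in $y$ of orders $1,\dots,k$ of the
$j$-th term are then at most $K\lambda^j$. So $u$ is uniformly $C^k$ along
$\W^s$, and likewise along $\W^u$.

Journ\'e's lemma for $\W^c$ and $\W^s$, inside each $cs$-leaf, shows that $u$
is uniformly $C^\tau$ along $\W^{cs}$. Journ\'e's lemma for $\W^{cs}$ and
$\W^u$ then shows that $u$ is $C^\tau$ on $\T^d$. As $\tau>r$, the theorem is
proved. \qed

\appendix
\section{Appendix}

\subsection{Comparing the Regularities}\label{sec:reg}

The appendix of \cite{Cor} gives explicit constants for the KAM argument. In
the general case, with $c_1$ the number of eigenvalues of modulus one, it
asks for bunching of $F$ and smoothness of $f$ of order
$\max\{3r+9c_1+3,\,9c+4\}$. It also asks for strong bunching and smoothness
of $\varphi$ of order greater than $\max\{r+2c_1,\,2c\}$, and for $f$ to be
$C^{6c+1}$-close to $F$.

Our bunching exponent $R$ is larger. We have not tried to optimize it, and we
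do not recover those numerical bunching bounds. Nor do we construct the
conjugacy between $f$ and $F$ that \cite{Cor} obtains as a by-product of the
linearization. In exchange, the smoothness and closeness required in
Theorem~\ref{main} do not depend on $c$, and in the setting of
Corollary~\ref{ergodic} the size of $R$ puts no restriction on $F$.

\end{document}
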